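\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\def\Cal{\mathcal}
\def\Ree{\operatorname{Re}}
\def\Imm{\operatorname{Im}}
\def\supp{\operatorname{supp}}
\def\eb{\varepsilon}
\def\R{\mathbb{R}}
\def\Dt{\partial_t}
\def\Dx{\Delta_x}
\def\Nx{\nabla_x}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Inertial manifolds for Ginzburg-Landau equations]
{Inertial manifolds for 3D complex Ginzburg-Landau equations via a slow cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short self-contained proof of the theorem of Kostianko, Sun and Zelik on $C^{1+\eb}$-smooth inertial manifolds for equations of complex Ginzburg-Landau type with non-zero dispersion on the 3D torus. The equation is prepared by multiplying the nonlinearity by one slowly varying function of $\|\Dx u\|_{L^2}$. The temporal averaging is reduced to one integration by parts, which gives a fixed invariant cone for the time-one map.
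\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}

A central question about a dissipative PDE is whether its long-time behaviour can be described by finitely many ODEs. A global attractor of finite box-counting dimension gives only a weak answer, since the resulting vector field need not be Lipschitz, see \cite{Z14,Z23} and references therein. A strong answer is given by an inertial manifold (IM), introduced in \cite{FST88}. This is a finite-dimensional invariant manifold such that every solution approaches some solution on it at an exponential rate.

The classical construction of an IM needs large gaps in the spectrum of the linear part, and the Laplacian on the 3D torus has none. Mallet-Paret and Sell \cite{MPS88} overcame this for scalar reaction-diffusion equations by spatial averaging: on suitable spherical layers of Fourier modes, multiplication by a function is close to multiplication by its mean value. The method was developed further in \cite{KZ15,K18,KLSZ}. Its delicate point is the cut-off of the equation outside an absorbing set, which must not destroy the averaging.

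We consider the cross-diffusion system
\begin{equation}\label{0.main}
\Dt u+(1+i\omega)Au=f(u),\qquad A=\sigma-\Dx,\quad \sigma\in\{0,1\},
\end{equation}
on the torus $\mathbb T=(\R/2\pi\mathbb Z)^3$. Here $u$ is complex-valued, $\omega\in\R$, and $f(u)=f(u,\bar u)$ is smooth as a map of $\R^2$. The model example is the Ginzburg-Landau nonlinearity $(1+i\beta)u-(1+i\gamma)u|u|^2$. If the equation has an absorbing ball in $H^2\subset C(\mathbb T)$, the values of $f$ for large $|u|$ are irrelevant, so, as in \cite{KSZ}, we assume that $f$ has compact support.

For \eqref{0.main}, spatial averaging leaves a non-scalar term $b(t)\bar v$ in the equation of variations, and for $\omega=0$ a normally hyperbolic IM may indeed fail to exist \cite{Rom00}. Kostianko \cite{K20} discovered that for $\omega\ne0$ this term oscillates rapidly and can be averaged in time. Building on this idea, Kostianko, Sun and Zelik \cite{KSZ} proved that \eqref{0.main} has a smooth IM. They state the result for $\sigma=0$ and work with $\sigma=1$, and we treat both cases. As usual, and as in \cite{KSZ}, the manifold is invariant for an equation whose nonlinearity is changed outside an absorbing set. Our aim is a simpler proof of their theorem, in the following form.

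\begin{theorem}\label{Th0.main}
If $\omega\ne0$ and $f\in C_0^\infty(\mathbb C)$, then \eqref{0.main} has a finite-dimensional IM of class $C^{1+\eb}$ for some $\eb>0$.

More precisely, there is a map $F$ such that the equation
\begin{equation}\label{0.mod}
\Dt u+(1+i\omega)Au=F(u)
\end{equation}
is globally well-posed in $L^2(\mathbb T)$, coincides with \eqref{0.main} on a set which is absorbing for both equations and, for infinitely many $N$, has a $C^{1+\eb}$-smooth IM in the sense of Definition \ref{Def3.IM}, with $\eb=\eb(N)>0$. This manifold also tracks all solutions of \eqref{0.main} exponentially.
\end{theorem}

The proof in \cite{KSZ}, the only one we know of, is carried out in $L^2$. There the Fourier coefficients of $u$ are truncated one by one, two correction terms restore the spatial averaging, and a further $N$-dependent operator controls the lower modes. The term $b(t)\bar v$ is removed by a change of variables, so the cones depend on the point of the phase space. Finally, the truncated nonlinearity is not Fr\'echet differentiable, which complicates the smoothness question. Two observations allow us to dispense with all of this.

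The first is that, if one works in $H^2$, it is enough to take
$$
F(u)=\chi(\|\Dx u\|_{L^2})f(u),\qquad\text{where } r\chi'(r)\text{ is uniformly small}.
$$
This map is smooth in $H^2$, has bounded support and does not depend on $N$. The cut-off adds to $F'(u)$ one term of rank one. Since $\Dx f(u)$ equals $f'(u)\Dx u$ up to a compact remainder, on high modes this term has size $r|\chi'(r)|\sup|f'|$, where $r=\|\Dx u\|_{L^2}$, and so it is harmless.

The second is that the cone inequality is needed only over time intervals of unit length. Then $b(t)\bar v$ contributes one scalar oscillatory integral. This integral is small as soon as $b$ has bounded variation, and the variation is controlled by the $H^2$ energy inequality.

The other ideas come from earlier work. The lattice lemma and the spatial averaging are due to \cite{MPS88}, and the use of dispersion to \cite{K20}. The strict cone inequality and the way in which it produces a smooth manifold follow \cite{MPS88,Z14,KZ15,KSZ}; we give a discrete-time version. Cut-offs depending on a higher Sobolev norm occur in \cite{MPS88,KZ15}, where they modify the linear part, and logarithmic cut-offs are familiar from capacity estimates. We have not seen them used as above. Apart from textbook facts, everything we need is proved below.

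Section \ref{s1} introduces the cut-off. Section \ref{s2} contains the two averaging arguments and the cone inequality. In Section \ref{s3} we construct the manifold and prove that it is smooth.

\section{Notation and preliminaries}\label{s1}

We write $\langle w\rangle$ for the mean value of $w$ over $\mathbb T$ and put $H:=L^2(\mathbb T)$ with $(u,v)_H:=\langle u\bar v\rangle$. \emph{The norm and the inner product without a subscript are those of $H^2$}:
$$
(u,v):=((1-\Dx)u,(1-\Dx)v)_H,\qquad \|u\|^2:=(u,u).
$$
Derivatives of maps are taken over $\R$, so $f'(u)v=f_u(u)v+f_{\bar u}(u)\bar v$.

The operator $A$ has eigenfunctions $e^{in\cdot x}$, $n\in\mathbb Z^3$, and integer eigenvalues $\lambda_n=\sigma+|n|^2$. For positive integers $N$ and $K$, put $\theta:=N+\frac12$ and let $P_N$, $Q_N$ and $\Cal I=\Cal I_{N,K}$ be the projectors onto the modes with
$$
\lambda_n<\theta,\qquad \lambda_n>\theta\qquad\text{and}\qquad|\lambda_n-\theta|<K
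$$
respectively. They commute with complex conjugation. The linear semigroup $U(t):=e^{-(1+i\omega)At}$ consists of contractions in every $H^s$ and satisfies
\begin{equation}\label{1.U}
\|\Nx U(t)w\|_{H^s}\le t^{-1/2}e^{-t/2}\|w\|_{H^s},\quad
\|Q_NU(t)w\|_{H^s}\le e^{-t}\|w\|_{H^s}.
\end{equation}
Solutions are understood in the sense of the Duhamel formula. Problem \eqref{0.main} is globally well-posed in $H$, since $f$ is globally Lipschitz.

\begin{lemma}\label{Lem1.abs}
There is $R>0$ such that every solution of
$$
\Dt u+(1+i\omega)Au=c(t)f(u),\qquad u(0)\in H,\quad 0\le c(t)\le1,
$$
satisfies $\|\Dx u(t)\|_H\le R$ for $t\ge T(\|u(0)\|_H)$.
\end{lemma}
\begin{proof}
Since $f$ is bounded, \eqref{1.U} gives $\|\Nx u(t)\|_H\le t^{-1/2}\|u(0)\|_H+C$. Hence $\|\Nx u\|_H$ and $\|\Nx f(u)\|_H$ are bounded, independently of the solution, for $t\ge T_1:=1+\|u(0)\|_H^2$. The same argument, applied to the equation for $\Nx u$ on $[T_1,\infty)$, bounds $\|\Dx u(t)\|_H$ for $t\ge T_1+1$.
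\end{proof}

Fix such an $R$ (any larger one will also do) and let $L_0$ be the Lipschitz constant of $f$. Choose a smooth non-increasing function $\chi:[0,\infty)\to[0,1]$ with compact support such that
\begin{equation}\label{1.chi}
\chi=1\ \text{ on }[0,R],\qquad L_0\,r|\chi'(r)|\le\tfrac1{16}\ \text{ for all }r\ge0.
\end{equation}
One can take $\chi(r)=\eta(\delta\ln(r/R))$, where $\eta$ decreases smoothly from $1$ on $(-\infty,0]$ to $0$ on $[1,\infty)$ and $\delta>0$ is small. We define
\begin{equation}\label{1.F}
F(u):=\chi(r)f(u),\qquad r:=\|\Dx u\|_H,
\end{equation}
with $F(u)=0$ for $u\in H\setminus H^2$. By Lemma \ref{Lem1.abs}, the set $\{\|\Dx u\|_H\le R\}$, on which $F=f$, is absorbing for both \eqref{0.main} and \eqref{0.mod}.

The map $F$ vanishes outside the closed set
$$
\Cal B:=\{u\in H^2:\ r\in\supp\chi,\ \ u(\mathbb T)\cap\supp f\ne\emptyset\},
$$
which is bounded in $H^2$ because $\|u-\langle u\rangle\|_{L^\infty}\le Cr$. In dimension three, superposition with a smooth function is a smooth map of $H^2$ whose derivatives are bounded on bounded sets. Therefore $F:H^2\to H^2$ is smooth, $F$, $F'$ and $F''$ are globally bounded, and
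\begin{equation}\label{1.der}
F'(u)v=\chi(r)\big(f_u(u)v+f_{\bar u}(u)\bar v\big)+\frac{\chi'(r)}r\Ree(\Dx u,\Dx v)_H\,f(u).
\end{equation}

For $u(0)=u_0\in H$, the function $y(t):=u(t)-U(t)u_0$ has to satisfy
$$
y(t)=\int_0^tU(t-s)F\big(U(s)u_0+y(s)\big)\,ds.
$$
Here $U(s)u_0\in H^2$ for $s>0$, and $F$ is bounded and globally Lipschitz in $H^2$. So the contraction principle gives a unique solution $y\in C([0,\infty),H^2)$, which depends continuously on $u_0\in H$ by dominated convergence and the Gronwall lemma. Thus \eqref{0.mod} generates a continuous semigroup $S(t)$ in $H$, and
\begin{equation}\label{1.S}
\|S(t)u_0-U(t)u_0\|\le Ct,\qquad \|S(t)u_1-S(t)u_2\|\le e^{Ct}\|u_1-u_2\|
\end{equation}
for $u_0\in H$ and $u_1,u_2\in H^2$. The energy identities in $H^2$ used below are legitimate, since a solution of $\Dt u+(1+i\omega)Au=g\in L^\infty(0,1;H^2)$ with $u(0)\in H^2$ satisfies $u\in L^2(0,1;H^3)$ and $\Dt u\in L^2(0,1;H^1)$.

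Finally, we introduce the averaged coefficients
$$
a(u):=\chi(r)\langle f_u(u)\rangle,\qquad b(u):=\chi(r)\langle f_{\bar u}(u)\rangle,
$$
which also vanish outside $\Cal B$. The next lemma is all that the temporal averaging requires.

\begin{lemma}\label{Lem1.var}
Let $u(t)$ be a convex combination of two solutions of \eqref{0.mod} with initial data in $H^2$. Then $\|b(u(\cdot))\|_{W^{1,1}(0,1)}\le C$, where $C$ does not depend on $u$.
\end{lemma}
\begin{proof}
We have $\Dt u+(1+i\omega)Au=g$ with $\|g(t)\|\le C$, so $r(t)=\|\Dx u(t)\|_H$ satisfies
\begin{equation}\label{1.en}
\frac12\frac d{dt}r^2+\|\Nx\Dx u\|_H^2\le Cr.
\end{equation}
Since $\chi$ is non-increasing and constant near zero, $c(t):=\chi(r(t))$ is absolutely continuous and $c'\ge-C_1$. Consequently,
$$
\int_0^1|c'|\,dt\le\int_0^1(c'+2C_1)\,dt\le1+2C_1.
$$
The other factor $m(t):=\langle f_{\bar u}(u(t))\rangle$ is bounded, and $|cm'|\le C$. Indeed, $cm'=0$ if $u(t)\notin\Cal B$, while for $u(t)\in\Cal B$ the equation gives $\|\Dt u(t)\|_H\le C$.
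\end{proof}

\section{Spatio-temporal averaging and the cone property}\label{s2}

In this section the constants denoted by $C$ do not depend on $N$. We begin with the lattice lemma of \cite{MPS88} and recall its proof, a congruence argument in the manner of Richards \cite{R82}.

\begin{lemma}\label{Lem2.lat}
For all $K,\rho>0$ there are infinitely many $N$ such that the distance between any two distinct points of $\{n\in\mathbb Z^3:\ \big||n|^2-N\big|\le K\}$ exceeds $\rho$.
\end{lemma}
\begin{proof}
Suppose that $n$ and $n+l$ belong to this set and $0<|l|\le\rho$. Put $k:=|n|^2-N$ and $c:=n\cdot l$. Then $|k|\le K$ and $|c|\le K+\rho^2$, so the triple $(l,k,c)$ lies in a finite set independent of $N$. For each $l$ fix a non-zero integer vector $e\perp l$. Expanding $n$ in the orthogonal basis $l$, $e$, $l\times e$, we get
\begin{equation}\label{2.form}
|e|^2\big(|l|^2(N+k)-c^2\big)=X^2+|l|^2Y^2
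\end{equation}
with the integers $X=n\cdot(l\times e)$ and $Y=n\cdot e$.

A non-square integer is a quadratic non-residue modulo infinitely many primes \cite[Ch.~5]{IR}. So we can assign to the triples distinct primes $p\nmid|e|^2|l|^2$ such that $-|l|^2$ is a non-residue modulo $p$. By the Chinese remainder theorem, infinitely many $N$ satisfy $|l|^2(N+k)-c^2\equiv p\pmod{p^2}$ for all triples. For such $N$, the left-hand side of \eqref{2.form} is divisible by $p$ but not by $p^2$. This is impossible, since $p\mid X^2+|l|^2Y^2$ forces $p\mid Y$ and $p\mid X$.
\end{proof}

We now show that the cut-off \eqref{1.F} preserves the spatial averaging property on the whole of $H^2$.

\begin{lemma}\label{Lem2.av}
For every $K$ there are infinitely many $N$ such that
\begin{equation}\label{2.av}
\|\Cal IF'(u)v-a(u)v-b(u)\bar v\|\le\tfrac18\|v\|,\qquad u\in H^2,\ \ v\in\Cal IH.
\end{equation}
\end{lemma}
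\begin{proof}
We may assume that $u\in\Cal B$. Let $N\ge3K$ be as in Lemma \ref{Lem2.lat}, with $\rho$ to be chosen, and let $\phi=\sum_l\phi_le^{il\cdot x}$ stand for $f_u(u)$ or $f_{\bar u}(u)$, so that $\|\phi\|\le C$. By the choice of $N$, the modes with $0<|l|\le\rho$ do not contribute to $\Cal I(\phi v)$. Also, the weight $1+|n|^2$ varies by a factor of at most $2$ over the modes of $\Cal IH$. Hence, by the Cauchy-Schwarz inequality,
$$
\|\Cal I(\phi v)-\langle\phi\rangle v\|\le2\sum_{|l|>\rho}|\phi_l|\,\|v\|\le C\rho^{-1/2}\|v\|\le\tfrac1{64}\|v\|
$$
once $\rho$ is fixed large enough. The same holds for $\bar v\in\Cal IH$. So the first term of \eqref{1.der} contributes at most $\frac1{32}\|v\|$ to \eqref{2.av}.

The second term contributes at most $|\chi'(r)|\,\|\Cal If(u)\|\,\|v\|$. We write
$$
(1-\Dx)f(u)=-f'(u)\Dx u+g(u),\quad g(u):=f(u)-\sum_{j=1}^3f''(u)[\partial_{x_j}u,\partial_{x_j}u].
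$$
The map $g:W^{1,4}\to H$ is continuous and $\Cal B$ is precompact in $W^{1,4}$, so $g(\Cal B)$ is precompact in $H$. Therefore $\|\Cal Ig(u)\|_H\to0$ as $N\to\infty$, uniformly in $u\in\Cal B$. For large $N$, condition \eqref{1.chi} gives
$$
|\chi'(r)|\,\|\Cal If(u)\|\le L_0\,r|\chi'(r)|+C\|\Cal Ig(u)\|_H\le\tfrac1{16}+\tfrac1{32},
$$
which completes the proof.
\end{proof}

For two solutions $u_1,u_2\in C([0,1],H^2)$ of \eqref{0.mod}, consider the linear equation
\begin{equation}\label{2.var}
\Dt v+(1+i\omega)Av=\Cal L(t)v,\quad \Cal L(t):=\int_0^1F'(su_1(t)+(1-s)u_2(t))\,ds.
\end{equation}
It is satisfied by $v=u_1-u_2$, and for $u_1=u_2$ it is the equation of variations. Put
$$
J:=Q_N-P_N,\qquad V(\xi):=(\xi,J\xi)=\|Q_N\xi\|^2-\|P_N\xi\|^2.
$$

\begin{theorem}\label{Th2.cone}
For infinitely many $N$ there is $\mu=\mu(N)\in(0,\frac12)$ with the following property. For every pair $u_1,u_2$ as above there is $\kappa\in[\mu,\frac12]$ such that all solutions $v\in C([0,1],H^2)$ of \eqref{2.var} satisfy
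\begin{equation}\label{2.cone}
V(v(1))+\mu\|v(1)\|^2\le\kappa V(v(0)).
\end{equation}
\end{theorem}
\begin{proof}
Let $L:=\sup_{u\in H^2}(\|F'(u)\|+|a(u)|+|b(u)|)$, fix an integer $K>8L^2$, and let $N\ge L$ be as in Lemma \ref{Lem2.av}. Define $a(t)$ and $b(t)$ by averaging $a(u)$ and $b(u)$ over the same segment as in \eqref{2.var}. The real-linear operator
$$
G(t)v:=\Cal L(t)v-a(t)v-b(t)\overline{\Cal Iv}
$$
satisfies $\|G\|\le L$ and $\|\Cal IG\Cal I\|\le\frac18$. We put
$$
z(t):=e^{\int_0^t(\theta-\Ree a(s))\,ds}v(t),\qquad z_I:=\Cal Iz,\qquad \psi(t):=(\bar z_I,Jz_I).
$$
Then
\begin{equation}\label{2.z}
\Dt z+(A-\theta)z+i\omega Az=(\Cal L-\Ree a)z=i(\Imm a)z+b\bar z_I+Gz.
\end{equation}

{\it Step 1. Spatial averaging.} Take the real part of the inner product of \eqref{2.z} with $Jz$. Since $(Az,Jz)$ and $(z,Jz)$ are real and $J(A-\theta)=|A-\theta|$, we obtain
$$
\frac12\frac d{dt}V(z)+(|A-\theta|z,z)=\Ree(b\psi)+\Ree(Gz,Jz).
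$$
The eigenvalues are integers, so $(|A-\theta|z,z)\ge\frac12\|z\|^2+K\|z-z_I\|^2$. On the other hand,
$$
|(Gz,Jz)|\le|(Gz_I,Jz_I)|+2L\|z\|\|z-z_I\|\le\tfrac14\|z\|^2+8L^2\|z-z_I\|^2.
$$
By the choice of $K$,
\begin{equation}\label{2.diff}
\frac d{dt}V(z)+\frac12\|z\|^2\le2\Ree(b\psi).
\end{equation}

{\it Step 2. Temporal averaging.} Applying $\Cal I$ to \eqref{2.z}, we see that
$$
\|\Dt z_I+i\omega\theta z_I\|\le(|1+i\omega|K+L)\|z\|.
$$
The expression $\psi$ is antilinear in each of its two factors $z_I$, and therefore $|\psi'-2i\omega\theta\psi|\le C\|z\|^2$. Thus $\varphi(t):=e^{-2i\omega\theta t}\psi(t)$ satisfies $|\varphi|+|\varphi'|\le C\|z\|^2$. By Lemma \ref{Lem1.var}, $\|b\|_{W^{1,1}(0,1)}\le C$. Since $W^{1,1}(0,1)\subset C[0,1]$ is an algebra, integration by parts gives
$$
\bigg|\int_0^1b\psi\,dt\bigg|=\bigg|\int_0^1e^{2i\omega\theta t}b\varphi\,dt\bigg|
\le\frac{2\|b\varphi\|_{L^\infty}+\|(b\varphi)'\|_{L^1}}{2|\omega|\theta}\le\frac C{|\omega|N}\int_0^1\|z\|^2dt.
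$$
We take $N$ so large that $C/(|\omega|N)\le\frac18$. This is the only place where $\omega\ne0$ is used. Integrating \eqref{2.diff}, we arrive at
$$
V(z(1))+\frac14\int_0^1\|z\|^2\,dt\le V(z(0)).
$$
Finally, \eqref{2.z} gives $\frac d{dt}\|z\|^2\le2(\theta+L)\|z\|^2$, so $\|z(t)\|^2\ge e^{-2(\theta+L)}\|z(1)\|^2$ on $[0,1]$. Hence \eqref{2.cone} holds with
$$
\mu:=\tfrac14e^{-2(\theta+L)},\qquad\kappa:=e^{-2\int_0^1(\theta-\Ree a)\,dt},
$$
and $\mu\le\kappa\le e^{-2(\theta-L)}\le\frac12$.
\end{proof}

\section{Inertial manifolds}\label{s3}

From now on $N$ is fixed as in Theorem \ref{Th2.cone}, and constants may depend on it. We use the same definition as \cite{KSZ}.

\begin{definition}\label{Def3.IM}
Let $H_+:=P_NH$ and $H_-:=Q_NH$. An IM of \eqref{0.mod} with the base $H_+$ is a set $\Cal M\subset H$ with two properties.

1) $S(t)\Cal M=\Cal M$ for $t\ge0$, and $\Cal M=\{p+M(p):\ p\in H_+\}$ for a globally Lipschitz map $M:H_+\to H_-$.

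2) There are $\gamma>0$ and a monotone function $Q$ such that for every $u_0\in H$ some solution $\tilde u(t)\in\Cal M$ satisfies
$$
\|S(t)u_0-\tilde u(t)\|_H\le Q(\|u_0\|_H)e^{-\gamma t},\qquad t\ge0.
$$
The IM is called $C^{1+\eb}$-smooth if the map $M$ is.
\end{definition}

All norms on $H_+$ are equivalent and $\|\cdot\|_H\le\|\cdot\|$, so it suffices to prove the Lipschitz continuity and smoothness of $M$ in the norm of $H^2$.

Call a solution $u(t)$, $t\in\R$, of \eqref{0.mod} \emph{admissible} if $\|Q_Nu(t)\|_H$ stays bounded as $t\to-\infty$. In this case $Q_Nu(t)=\int_{-\infty}^tU(t-s)Q_NF(u(s))\,ds$, and \eqref{1.U} gives the uniform bound
\begin{equation}\label{3.Q}
\|Q_Nu(t)\|_{H^3}\le C.
\end{equation}
For the same reason, \eqref{3.Q} holds for solutions starting in $H_+$. Next, $P_Nu$ solves a linear ODE with bounded forcing, so every solution satisfies
\begin{equation}\label{3.P}
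\|P_Nu(t-\tau)\|\le Ce^{C\tau}(1+\|P_Nu(t)\|),\qquad\tau\ge0.
\end{equation}

\begin{theorem}\label{Th3.IM}
The set $\Cal M:=\{u(0):\ u\text{ is admissible}\}$ is an IM of \eqref{0.mod} with the base $H_+$. The tracking property holds for the solutions of \eqref{0.main} as well.
\end{theorem}
\begin{proof}
Time shifts of admissible solutions are admissible, so $S(t)\Cal M=\Cal M$.

{\it Step 1. There is a point of $\Cal M$ over every $p\in H_+$.} On $H_+$ the operators $U(t)$ form a group, and for $n\in\mathbb N$ the equation $P_NS(n)q=p$, $q\in H_+$, reads
$$
q=U(-n)\big(p-P_N[S(n)q-U(n)q]\big).
$$
By \eqref{1.S}, the right-hand side is a bounded continuous function of $q$, so the Brouwer fixed point theorem gives a solution $q_n$. Put $u_n(t):=S(t+n)q_n$. By \eqref{3.Q} and \eqref{3.P}, for each $j$ the sequence $u_n(-j)$, $n\ge j$, is bounded in $H^3$. Along a diagonal subsequence it converges in $H^2$ for all $j$. By \eqref{1.S}, the limits lie on a solution $u(t)$, $t\in\R$. This solution is admissible and $P_Nu(0)=p$.

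{\it Step 2. $\Cal M$ is a Lipschitz graph.} Let $v$ be the difference of two admissible solutions. If $V(v(t))>0$ for some $t$, then \eqref{2.cone} gives $V(v(t-n))\ge2^nV(v(t))$ for all $n$, which contradicts \eqref{3.Q}. So $V(v(t))\le0$ for all $t$, that is, $\|Q_Nv\|\le\|P_Nv\|$. Hence $\Cal M$ is the graph of a map $M$ with
$$
\|M(p_1)-M(p_2)\|\le\|p_1-p_2\|.
$$
For later use we note that \eqref{2.cone} and $\kappa\ge\mu$ now give
\begin{equation}\label{3.back}
\mu\|v(-n)\|^2\le-V(v(-n))\le-\mu^{-n}V(v(0))\le\mu^{-n}\|P_Nv(0)\|^2,\quad n\ge0.
\end{equation}

{\it Step 3. Exponential tracking.} Let $u(t)=S(t)u_0$ and $B:=1+\|u_0\|_H$. By \eqref{1.S}, $\|u(1)\|\le CB$. For $n\ge2$ take an admissible solution $\tilde u_n$ with $P_N\tilde u_n(n)=P_Nu(n)$ and put $v:=u-\tilde u_n$. Since $V(v(n))\ge0$, inequality \eqref{2.cone} shows by downward induction that $V(v(j))\ge0$ for $1\le j\le n$. It follows that
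$$
\|v(1)\|^2\le2\|Q_Nv(1)\|^2\le CB^2,\qquad \mu\|v(j)\|^2\le2^{1-j}V(v(1)),\quad 2\le j\le n.
$$
In particular, the points $\tilde u_n(1)$ form a bounded sequence on a finite-dimensional Lipschitz graph, so a subsequence converges in $H^2$ to $\tilde u(1)$ for some admissible $\tilde u$. Passing to the limit and using \eqref{1.S} for non-integer times, we get
$$
\|u(t)-\tilde u(t)\|\le CB\,2^{-t/2},\qquad t\ge1.
$$
For $0\le t\le1$, both $\|u(t)\|_H$ and $\|\tilde u(t)\|_H$ are at most $CB$ by \eqref{1.S}, \eqref{3.Q} and \eqref{3.P}. This proves property 2).

A solution of \eqref{0.main} solves \eqref{0.mod} for $t\ge T=T(\|u_0\|_H)$ by Lemma \ref{Lem1.abs}, so from that time on it is tracked by an admissible solution. On $[0,T]$ both are bounded in $H$ in terms of $\|u_0\|_H$, by the boundedness of $f$, \eqref{3.Q} and \eqref{3.P}.
\end{proof}

The next result completes the proof of Theorem \ref{Th0.main}.

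\begin{theorem}\label{Th3.sm}
The map $M:H_+\to H^2$ is Fr\'echet differentiable, and $M'$ is bounded and globally H\"older continuous with exponent $\eb:=\frac{\ln(1-\mu)}{12\ln\mu}\in(0,\frac1{12})$.
\end{theorem}
\begin{proof}
{\it Step 1. Second differences.} We claim that for $p,h,k\in H_+$ and $d:=\|h\|+\|k\|$,
\begin{equation}\label{3.sec}
\|M(p+h+k)-M(p+h)-M(p+k)+M(p)\|\le Cd^{1+\eb}.
\end{equation}
Since $M$ is Lipschitz, we may assume that $0<d\le1$. Let $u^0,u^1,u^2,u^3$ be admissible solutions whose projections to $H_+$ at $t=0$ are $p$, $p+h$, $p+k$, $p+h+k$, and put
$$
v_n^j:=u^j(-n)-u^0(-n),\quad j=1,2,3,\qquad w_n:=v_n^3-v_n^1-v_n^2.
$$
Then $P_Nw_0=0$, and the left-hand side of \eqref{3.sec} is $\|w_0\|$.

For $n\ge1$, let $D_n$ be the solution operator of the equation of variations along $u^0$ from time $-n$ to time $1-n$. Let $\kappa_n$ be the corresponding number in \eqref{2.cone}, and put $E_n:=\kappa_1\cdots\kappa_n\le1$, $E_0:=1$. Since $F'$ and $F''$ are bounded, the Gronwall lemma gives $\|D_n\|\le C$ and $\|v^j_{n-1}-D_nv_n^j\|\le C\|v_n^j\|^2$. By \eqref{3.back}, both $\|v_{n-1}^j\|$ and $\|v_n^j\|$ are at most $\mu^{-n}d$. So each of the sequences $\xi=v^1,v^2,v^3,w$ satisfies
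$$
\|\xi_{n-1}\|+\|D_n\xi_n\|\le C\mu^{-n}d,\qquad\|\xi_{n-1}-D_n\xi_n\|\le C\mu^{-2n}d^2.
$$
We apply \eqref{2.cone} to the solution of the equation of variations which goes from $\xi_n$ to $D_n\xi_n$, replace $D_n\xi_n$ by $\xi_{n-1}$, and multiply by $E_{n-1}$. This gives
\begin{equation}\label{3.rec}
E_{n-1}\big(V(\xi_{n-1})+\mu\|\xi_{n-1}\|^2\big)\le E_nV(\xi_n)+C\mu^{-3n}d^3.
\end{equation}
For $\xi=v^j$, put $y_n:=-E_nV(v_n^j)$. Since $\|\xi\|^2\ge-V(\xi)$, we get $y_n\le(1-\mu)y_{n-1}+C\mu^{-3n}d^3$, and $y_0\le d^2$. Together with the first inequality in \eqref{3.back}, this yields
$$
\mu E_n\|v_n^j\|^2\le y_n\le(1-\mu)^nd^2+C\mu^{-3n}d^3.
$$
Summing \eqref{3.rec} for $\xi=w$, we now obtain, for every $n\ge0$,
$$
\|w_0\|^2=V(w_0)\le E_n\|w_n\|^2+C\mu^{-3n}d^3\le Cd^2\big((1-\mu)^n+\mu^{-3n}d\big).
$$
Choose $n$ such that $\mu^{6(n+1)}<d\le\mu^{6n}$. Then $(1-\mu)^{n+1}\le d^{2\eb}$ and $\mu^{-3n}d\le d^{1/2}\le d^{2\eb}$, which proves \eqref{3.sec}.

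{\it Step 2. The derivative.} We use the classical dyadic argument for almost additive maps, which goes back to Hyers \cite{Hy41}. Put
$$
T_p^jh:=2^j\big(M(p+2^{-j}h)-M(p)\big).
$$
By \eqref{3.sec} with equal increments, $\|T_p^{j+1}h-T_p^jh\|\le C2^{-j\eb}\|h\|^{1+\eb}$. So $T_ph:=\lim_{j\to\infty}T_p^jh$ exists and
\begin{equation}\label{3.tay}
\|M(p+h)-M(p)-T_ph\|\le C\|h\|^{1+\eb}.
\end{equation}
The map $T_p$ is additive by \eqref{3.sec} and satisfies $\|T_ph\|\le\|h\|$. Hence it is real-linear and $M'(p)=T_p$. Finally, for $\|h\|=\|k\|$, estimates \eqref{3.sec} and \eqref{3.tay} give $\|(T_{p+k}-T_p)h\|\le C\|k\|^{1+\eb}$, that is, $\|M'(p+k)-M'(p)\|\le C\|k\|^\eb$.
\end{proof}

\begin{remark}
Unlike the truncation in \cite{KSZ}, the map \eqref{1.F} is in general not continuous in $H$. The semigroup is nevertheless globally Lipschitz in $H$, although we did not need this. Indeed, let $v=u_1-u_2$ be the difference of two solutions with data in $H^2$, let $u^s:=su_1+(1-s)u_2$, and put
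$$
m(t):=\int_0^1|\chi'(\|\Dx u^s\|_H)|\,\|\Nx\Dx u^s\|_H\,ds.
$$
By \eqref{1.der}, $\|\Cal Lv\|_H\le C\|v\|_H+Cm\|\Nx v\|_H$, so $\frac d{dt}\|v\|_H^2\le C(1+m^2)\|v\|_H^2$. Integrating \eqref{1.en} for $u^s$ from the first time at which $r\in\supp\chi$, we find $\int_0^1m^2\,dt\le C$. Hence $\|v(t)\|_H\le Ce^{Ct}\|v(0)\|_H$, and this extends to data in $H$ by continuity.
\end{remark}

\end{document}
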